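\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ac}{\circlearrowright}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Entropy and growth on the circle]{Entropy, growth and the non-wandering set for group actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jorquera's theorem that the entropy of a finitely generated
group of $C^2$ circle diffeomorphisms is carried by its non-wandering set. The proof
shows that, if some point wanders, both entropies equal the growth rate of the group.
It also extends to $C^1$ diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Consider a group $G$ of homeomorphisms of a compact metric space $(X,dist)$, with a
finite symmetric generating set $\Gamma$. Write $\|g\|$ for the word length of
$g\in G$, and put $B(n)=\{g\in G:\|g\|\le n\}$. A subset of $X$ is
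\emph{$(n,\varepsilon)$-separated} if any two distinct points $x,y$ of it satisfy
$dist(g(x),g(y))\ge\varepsilon$ for some $g\in B(n)$. Let $s_X(n,\varepsilon)$ be the
largest cardinality of such a subset. Following Ghys, Langevin and Walczak \cite{GLW},
the \emph{entropy} of the action is
$$h_\Gamma(G\ac X)=\lim_{\varepsilon\downarrow0}\,\limsup_{n\to\infty}
\frac{\log s_X(n,\varepsilon)}{n},$$
with the value $0$ if $X$ is empty.

An open set is \emph{wandering} if its images under distinct elements of $G$ are
disjoint. The points lying in no wandering open set form the \emph{non-wandering set}
$\Omega$, which is closed and invariant. By analogy with the classical theory of a
single map, Jorquera \cite{Jor} asked whether restricting the action to $\Omega$
preserves its entropy. His main result is the following.

\medskip

\noindent{\bf Theorem A} (Jorquera). {\em Let $G$ be a subgroup of
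$\mathrm{Diff}^2_+(S^1)$ with a finite symmetric generating set $\Gamma$. Then}
$$h_\Gamma(G\ac S^1)=h_\Gamma(G\ac\Omega).$$

\medskip

The proof in \cite{Jor}, which is the only one we know of, bounds the number of
separated points in each \emph{gap} (component of $S^1\setminus\Omega$), uniformly over
all gaps. For this it divides the gaps into two types and constructs an almost
subadditive function on $G$ that counts fundamental domains between midpoints. It then
interlaces the occupied gaps with a separated subset of $\Omega$.

Our proof never counts separated points inside a gap. We fix a single gap and compare
both entropies with the growth rate
$$gr_\Gamma(G)=\lim_{n\to\infty}\frac{\log\#B(n)}{n}.$$
The entropy on the circle is at most $gr_\Gamma(G)$. On the other hand, the images
under $B(n)$ of an endpoint of the gap are separated points of $\Omega$. Hence it is
enough to see that few elements of $B(2n)$ fix this endpoint. In class $C^2$ this holds
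because the stabilizer is cyclic and has only finitely many Schreier generators.

The same reduction gives the second theorem of \cite{Jor} at once. In the terminology
of that paper, $G$ has \emph{no sub-exponentially distorted elements} if for each
$f\in G$ of infinite order there is a non-decreasing $q:\mathbb N\to\mathbb N$ with
$\frac1n\log q(n)\to0$ and $q(\|f^r\|)\ge r$ for all $r\ge1$.

\medskip

\noindent{\bf Theorem B} (Jorquera). {\em The equality of Theorem A holds for every
finitely generated subgroup of $\mathrm{Homeo}_+(S^1)$ with no sub-exponentially
distorted elements.}

\medskip

Whether Theorem A holds below the class $C^{1+bv}$, without an algebraic hypothesis,
is left open in \cite{Jor}. A variant of our argument settles the $C^1$ case, which to
our knowledge is new.

\medskip

\noindent{\bf Theorem C.} {\em The equality of Theorem A holds for every finitely
generated subgroup of $\mathrm{Diff}^1_+(S^1)$.}

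\medskip

In all three theorems we also obtain that both entropies equal $gr_\Gamma(G)$ whenever
$\Omega\ne S^1$. We do not settle the case of arbitrary groups of homeomorphisms.

Several ingredients come from \cite{Jor}, and are proved again here: inequality
(\ref{upper}), the statement of Lemma \ref{cyclic} (deduced there from H\"older's
theorem), and the induction on short arcs in Lemma \ref{separated}. The insight that
regularity serves to prevent distortion of gap stabilizers is also due to Jorquera, and
the statement of Proposition \ref{linear} is implicit in his work. Like him, we use the
classical control of derivatives along disjoint intervals, which goes back to Denjoy,
Schwartz and Sacksteder (see \cite{Nav}). The link between entropy and the growth of
groups and orbits was already observed in \cite{GLW}.

\section{Background on entropy and growth}

From now on $G$ is a subgroup of $\mathrm{Homeo}_+(S^1)$, the circle has length $1$,
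and $|J|$ denotes the length of an arc $J$. For $0<\varepsilon\le1$ we have
\begin{equation}\label{upper}
s_{S^1}(n,\varepsilon)\le\frac{\#B(n)}{\varepsilon}.
\end{equation}
To see this, cut the circle into $m$ arcs at the points of an
$(n,\varepsilon)$-separated set of cardinality $m\ge2$. Each arc is sent to an arc of
length at least $\varepsilon$ by some element of $B(n)$, and one element can do this
for at most $1/\varepsilon$ of the arcs. This proves (\ref{upper}), and therefore
\begin{equation}\label{chain}
h_\Gamma(G\ac\Omega)\le h_\Gamma(G\ac S^1)\le gr_\Gamma(G).
\end{equation}

\section{Preparation for the proofs}

Given a point $x$, a wandering open set contains $g(x)$ for at most one $g\in G$. By
compactness,
\begin{equation}\label{proper}
\{g\in G: g(x)\in K\}\ \text{ is finite for every compact }K\subset S^1\setminus\Omega.
\end{equation}
In particular, if $\Omega$ is empty then $G$ is finite and all the terms of
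(\ref{chain}) vanish. If $\Omega=S^1$ there is nothing to prove. We exclude these two
cases, and fix for the rest of the paper a gap $I=\,]a,b[$, where possibly $a=b$. The
group permutes the gaps, and $g(I)$ is the gap with left endpoint $g(a)$. Thus $I$ and
$a$ have the same stabilizer, which we call $H$.

\begin{lem}\label{cyclic}
The group $H$ is trivial or infinite cyclic.
\end{lem}

\begin{proof}
Fix $x\in I$. The map $f\mapsto f(x)$ is injective on $H$, and by (\ref{proper}) only
finitely many points of the orbit $H(x)\subset I$ lie between any two given ones. If
$H$ is nontrivial, we may thus choose $h\in H$ such that $h(x)$ is the successor of $x$
in $H(x)$. Since $h$ preserves this orbit and its order, $h^{r+1}(x)$ is the successor
of $h^r(x)$ for every $r\in\mathbb Z$. Hence these points exhaust $H(x)$, and
$H=\langle h\rangle$.
\end{proof}

\begin{lem}\label{separated}
There is $\varepsilon>0$ such that, for every $n$, the subset $\{g(a):g\in B(n)\}$ of
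$\Omega$ is $(n,\varepsilon)$-separated.
\end{lem}

\begin{proof}
Choose $\varepsilon<\min\{|I|,1/2\}$ such that each generator sends arcs shorter than
$\varepsilon$ to arcs shorter than $1/2$. Suppose that two distinct points of our set
are not $(n,\varepsilon)$-separated. They bound an arc $K$ with $|K|<\varepsilon$.

We claim that $|w(K)|<\varepsilon$ for all $w\in B(n)$, and argue by induction on
$\|w\|$. The inductive hypothesis and the choice of $\varepsilon$ give $|w(K)|<1/2$.
So $|w(K)|$ is the distance between the endpoints of $w(K)$, which is less than
$\varepsilon$ by assumption.

Now write the left endpoint of $K$ as $g(a)$ with $g\in B(n)$. The arc $g^{-1}(K)$
starts at $a$ and ends at another point of $\Omega$, so it contains $I$. This
contradicts the claim.
\end{proof}

\begin{prop}\label{reduction}
If $\frac1n\log\#(H\cap B(n))\to0$, then
$$h_\Gamma(G\ac\Omega)=h_\Gamma(G\ac S^1)=gr_\Gamma(G).$$
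\end{prop}

\begin{proof}
If $f,g\in B(n)$ satisfy $f(a)=g(a)$, then $f^{-1}g\in H\cap B(2n)$. So
Lemma \ref{separated} gives, for all small $\varepsilon$ and all $n$,
$$\#B(n)\le s_\Omega(n,\varepsilon)\cdot\#\big(H\cap B(2n)\big).$$
Hence $gr_\Gamma(G)\le h_\Gamma(G\ac\Omega)$, and we conclude by (\ref{chain}).
\end{proof}

\section{The proof in the $C^2$ case}\label{smooth}

For a $C^1$ diffeomorphism $g$ and an arc $J$, put
$$D(g,J)=\sup_{x,y\in J}\log\frac{g'(x)}{g'(y)}.$$
The chain rule gives
\begin{equation}\label{rule}
D(fg,J)\le D(f,g(J))+D(g,J),\qquad D(g^{-1},g(J))=D(g,J).
\end{equation}
Fix a nonempty wandering open arc $U\subset I$. For each gap $J$ in the orbit of $I$,
fix also an element $u_J\in G$ of minimal word length such that $u_J(I)=J$. In
particular, $u_I=id$.

\begin{lem}\label{count}
If $G\subset\mathrm{Diff}^1_+(S^1)$ and $t\ge0$, then at most $e^t/|U|$ elements
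$f\in H$ satisfy $D(f,I)\le t$.
\end{lem}

\begin{proof}
Such an $f$ maps $I$ onto itself, so $f'=1$ at some point of $I$. Hence $f'\ge e^{-t}$
on $I$, and $|f(U)|\ge e^{-t}|U|$. The arcs $f(U)$ are pairwise disjoint, so their
lengths add up to at most $1$.
\end{proof}

\begin{prop}\label{linear}
If $G\subset\mathrm{Diff}^2_+(S^1)$, then there is $R$ such that
$\#(H\cap B(n))\le 2Rn+1$ for all $n$.
\end{prop}

\begin{proof}
Let $C$ be a common Lipschitz constant for the functions $\log\gamma'$,
$\gamma\in\Gamma$, so that $D(\gamma,J)\le C|J|$ for every arc $J$. When we apply the
letters of a shortest word for $u_J$ one after another to $I$, no gap is visited twice,
for otherwise we could delete a subword. The visited gaps are therefore disjoint and
have total length at most $1$. By (\ref{rule}), this gives $D(u_J,I)\le C$.

Consider now the Schreier generators of $H$ (see \cite{Sch}), that is, the elements
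$$f=u_{\gamma(J)}^{-1}\,\gamma\,u_J\in H,\qquad \gamma\in\Gamma,\quad
J\text{ in the orbit of }I.$$
By (\ref{rule}), each of them satisfies $D(f,I)\le3C$. By Lemma \ref{count}, they form
a finite set. Writing $H=\langle h\rangle$, we may thus choose $R$ such that each of
them is of the form $h^r$ with $|r|\le R$.

Finally, let $g=\gamma_m\cdots\gamma_1\in H$, with $\gamma_i\in\Gamma$ and $m\le n$,
and put $I_i=\gamma_i\cdots\gamma_1(I)$. Since $I_0=I_m=I$, we have
$$g=\big(u_{I_m}^{-1}\gamma_m u_{I_{m-1}}\big)\cdots
\big(u_{I_2}^{-1}\gamma_2u_{I_1}\big)\big(u_{I_1}^{-1}\gamma_1u_{I_0}\big).$$
Hence $g=h^r$ with $|r|\le Rn$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Propositions \ref{reduction} and \ref{linear}.
\end{proof}

\section{The proofs in lower regularity}

For both remaining theorems it suffices to check the hypothesis of
Proposition \ref{reduction}.

\begin{proof}[Proof of Theorem B]
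By Lemma \ref{cyclic} we may assume that $H=\langle h\rangle$ is infinite. Let $q$ be
the function associated with $h$. If $h^r\in B(n)$, then $|r|\le q(n)$. Hence
$\#(H\cap B(n))\le2q(n)+1$, which grows sub-exponentially.
\end{proof}

In class $C^1$ we lose the uniform bound on $D(u_J,I)$. We use instead that the
generators are almost affine on all but finitely many gaps. Discarding finitely many
intervals in this way is a familiar source of sub-exponential bounds; compare
\cite[\S2]{KMST}. Here a word may return many times to the discarded gaps, and we
handle the returns by using that $H$ is abelian.

\begin{proof}[Proof of Theorem C]
We keep the notation of \S\ref{smooth}. Fix $\delta>0$. Let $\mathcal F$ consist of $I$
and of those gaps $J$ in its orbit for which $D(\gamma,J)>\delta$ for some
$\gamma\in\Gamma$. The functions $\log\gamma'$ are uniformly continuous and the gaps
are disjoint, so $\mathcal F$ is finite. Let $M$ be an upper bound for the numbers
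$D(u_J,I)$ and $D(\gamma,J)$, where $J\in\mathcal F$ and $\gamma\in\Gamma$. For $m\ge1$
put
$$E_m=\{f\in H: D(f,I)\le3M+\delta m\}.$$
By Lemma \ref{count}, we have $\#E_m\le e^{3M+\delta m}/|U|$.

Given $g\in H$, apply the letters of a shortest word for $g$ one after another to $I$,
and cut the word each time the current gap belongs to $\mathcal F$. A resulting block
$w$, with $m$ letters say, sends some $J\in\mathcal F$ to some $J'\in\mathcal F$. Each
of its letters except the first acts on a gap outside $\mathcal F$. By (\ref{rule}),
$$D(w,J)\le M+\delta m,\qquad\text{and so}\qquad u_{J'}^{-1}\,w\,u_J\in E_m.$$
As in Proposition \ref{linear}, the product of these elements of $H$ is $g$.

For $f\in E_m$, let $\nu_g(m,f)$ be the number of blocks with $m$ letters that give the
element $f$. Since $H$ is abelian,
$$g=\prod_{m\ge1}\,\prod_{f\in E_m}f^{\nu_g(m,f)},\qquad
\|g\|=\sum_{m\ge1}\,\sum_{f\in E_m}m\,\nu_g(m,f).$$
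In particular, $\nu_g$ determines $g$. Summing over all finitely supported families of
non-negative integers $\nu(m,f)$, we obtain
$$\sum_{g\in H}e^{-2\delta\|g\|}
\le\prod_{m\ge1}\,\prod_{f\in E_m}\,\sum_{\nu\ge0}e^{-2\delta m\nu}
=\prod_{m\ge1}\big(1-e^{-2\delta m}\big)^{-\#E_m}=:P.$$
The product $P$ is finite, because
$$\sum_{m\ge1}\#E_m\,e^{-2\delta m}\le\frac{e^{3M}}{|U|}\sum_{m\ge1}e^{-\delta m}<\infty.$$
Therefore $\#(H\cap B(n))\le Pe^{2\delta n}$ for all $n$. As $\delta>0$ was arbitrary,
Proposition \ref{reduction} applies.
\end{proof}

\end{document}
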